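# The Hilbert space costratification of lattice gauge theory for every compact connected gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Jarvis, Rudolph and Schmidt described the torus costratum of SU(2) lattice gauge theory by an infinite linear system. They left open its solution, the construction of the orthogonal projector, and the extension to SU(3). We construct every costratum for every compact connected gauge group and every finite lattice, and obtain its projector from explicit finite matrices with exponentially small error. For the torus stratum of every classical group we give an explicit Riesz basis and a sharp L² Chevalley restriction theorem. The first result rests on a quantitative approximation theorem for polynomial ideals in Hall's Segal–Bargmann space.

## 1. Introduction

### 1.1 Setting

Let $K$ be a compact connected Lie group with an invariant inner product on its Lie algebra. Fix a maximal torus $T$, with Weyl group $W$. Identify $\mathfrak a=i\mathfrak t$ with its dual. Let $\Lambda\subset\mathfrak a$ be the weight lattice, $\mathfrak a^+$ the closed dominant chamber, and $\rho$ half the sum of the positive roots. For dominant $\lambda\in\Lambda$, let $(V_\lambda,\pi_\lambda)$ be the irreducible representation, $d_\lambda$ its dimension, and $E(\lambda)=|\lambda|^2+2\langle\lambda,\rho\rangle$ its Casimir eigenvalue.

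Write $f_\lambda$ for the Peter–Weyl component of $f$ of *type* $\lambda$. For fixed $\hbar>0$, let $\mathcal F(K)$ be the space of holomorphic functions on $K_{\mathbb C}$ with
$$\|f\|^2=\sum_\lambda e^{\hbar E(\lambda)}\|f_\lambda\|_{L^2(K)}^2<\infty .$$
Up to a constant factor in the norm, this is Hall's space [Ha]; see [FJRS, Appendix A]. Inner products are antilinear in the first variable.

Lattice gauge theory with compact connected gauge group $G$ and $N$ off-tree links has the Hilbert space $\mathcal H=\mathcal F(G^N)^G$, where $G$ acts by simultaneous conjugation. Put $\mathcal R=\mathbb C[G_{\mathbb C}^N]^G$. Let $\{\chi_I\}$ be an $L^2(G^N)$-orthonormal basis of $\mathcal R$ in which each $\chi_I$ has a single type $\lambda_I$, for example the basis of [FJRS]. Then $e_I=e^{-\hbar E(\lambda_I)/2}\chi_I$ is an orthonormal basis of $\mathcal H$.

Polar decomposition identifies $T^*G^N$ with $G^N_{\mathbb C}$. Let $\mu$ be the momentum map. A *stratum* $\tau$ is a connected component of an orbit type subset of $\mu^{-1}(0)/G$. Let $\mathcal V_\tau\subset\mathcal H$ consist of the functions vanishing on $\tau$. The *costratum* is $\mathcal H_\tau=\mathcal V_\tau^\perp$, and $P_\tau$ denotes its orthogonal projector.

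### 1.2 Previous results

Huebschmann, Rudolph and Schmidt [HRS] treated $G=\mathrm{SU}(2)$ with $N=1$. For $\mathrm{SU}(2)$ and all $N$, Fürstenberg, Rudolph and Schmidt [FRS] determined the costrata of the point strata, and found generators $p_i$ of the vanishing ideal of the torus stratum.

The main theorem of [FJRS] (Theorem 4.10 and Corollary 4.11) expands the products $p_i\chi_I$ using $9j$ symbols. It describes the torus costratum by the resulting infinite linear system. Jarvis, Rudolph and Schmidt [JRS] extended the recoupling calculus to general $G$ and computed sample matrix elements for $\mathrm{SU}(3)$. Fuchs described costrata as closed spans of continuous families of averaged reproducing kernels (see [FJRS, §5]). For related developments see [KRS, JR]. To my knowledge, these works give neither a basis nor a quantitative construction of the projector for any non-principal stratum of positive dimension when $N\ge2$.

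The description by linear equations also needs an analytic justification. Multiplication by $p_i$ is unbounded on $\mathcal H$, and the argument of [FRS] gives $f=\sum p_ig_i$ without a growth bound on the $g_i$. It therefore does not show that the $p_i\chi_I$ span a dense subspace of $\mathcal V_\tau$. Theorem 1(a) proves this.

### 1.3 Results

Choose $x=ae^{iA}\in\mu^{-1}(0)$ representing a point of $\tau$, and let $S\subset G$ be its stabilizer. Let $L_\tau$ be the component of $Z_G(S)^N$ containing $a$, with normalized Haar measure. For example, for $\mathrm{SU}(3)$ and $N\ge2$ the sets $L_\tau$ are the $3^N$ central points, $\{\mathrm{diag}(z,z,z^{-2})\}^N$, $T^N$, $\mathrm S(\mathrm U(2)\times\mathrm U(1))^N$ and $G^N$.

**Theorem 1 (all groups and all strata).** *Let $G$ be compact and connected, and let $N\geq 1$, $\hbar>0$ and $\tau$ be arbitrary.*

*(a) The ideal $\mathcal V_\tau\cap\mathcal R$ is dense in $\mathcal V_\tau$. Hence, for any generators $p_i$ of this ideal, $\mathcal H_\tau$ is exactly the solution space in $\mathcal H$ of the equations $\langle p_i\chi_I,\varphi\rangle=0$.*

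*(b) As $u$ runs through any orthonormal basis of $L^2(L_\tau)$, the vectors*
$$\Phi_u=\sum_I e^{-\hbar E(\lambda_I)}\langle\chi_I,u\rangle_{L^2(L_\tau)}\,\chi_I \tag{1}$$
*span a dense subspace of $\mathcal H_\tau$.*

*(c) Let $P_\tau^{(n)}$ be the orthogonal projector onto the range of the finite matrix*
$$\Big(\int_{L_\tau}\overline{e_I}\,e_J\Big)_{|\lambda_I|,|\lambda_J|\le2n},$$
*viewed as an operator in the basis $\{e_I\}$. There are $C,c>0$ such that, for all $n$,*
$$\|P_\tau f-P^{(n)}_\tau f\|\le Ce^{-cn}\|f\|\qquad\text{for } f\in\operatorname{span}\{e_I:|\lambda_I|\le n\}.$$

*(d) $P_\tau$ preserves the domain of every positive power of the Casimir operator.*

Parts (b) and (c) require no defining relations for the stratum.

In the next theorem, $T$, $W$ and $\Lambda$ refer to $G$. The torus stratum has $L_\tau=T^N$. For $k\in\Lambda^N$, let $\Phi_k$ be the vector (1) for the character $u(t)=t^k$. It depends only on the orbit of $k$ under the diagonal action of $W$. Let $k_i^+$ be the dominant conjugate of $k_i$, and put
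$$w(k)=\frac{\prod_{i=1}^N d_{k_i^+}\,e^{-\hbar E(k_i^+)}}{\prod_{\alpha>0}\big(1+\sum_{i=1}^N|\langle k_i,\alpha\rangle|\big)} .$$
We use the following algebraic property:

> **(C)** The restriction map $\mathcal R\to\mathbb C[T_{\mathbb C}^N]^W$ is surjective.

It holds for $\mathrm U(n)$, $\mathrm{SU}(n)$, $\mathrm{SO}(n)$ and $\mathrm{Sp}(n)$, for all $n$ and $N$ [Si, Theorem 2.1(3)].

**Theorem 2 (the torus stratum).** *Let $G$ be one of these classical groups, or more generally assume (C).*

*(a) The vectors $\Phi_k/\|\Phi_k\|$, $k\in\Lambda^N/W$, form a Riesz basis of $\mathcal H_T$, and $\|\Phi_k\|^2\asymp w(k)$.*

*(b) A $W$-invariant series $\sum_k a_kt^k$ is the restriction of some $f\in\mathcal H$ if and only if $\sum_k|a_k|^2/w(k)<\infty$. This sum is comparable to $\|P_Tf\|^2$.*

*(c) Put $\mathsf S=\sum_{k\in\Lambda^N/W}\|\Phi_k\|^{-2}|\Phi_k\rangle\langle\Phi_k|$. For every sufficiently large $B$, the operators $1-(1-\mathsf S/B)^n$ converge to $P_T$ in operator norm at a geometric rate.*

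For $\mathrm{SU}(2)$, Proposition 4.2 of [FJRS] turns (1) into
$$\Phi_{\underline m}=\sum_{\underline j,\,j,\,\underline l,\,\underline l'}e^{-4\hbar\sum_r j^r(j^r+1)}\sqrt{d_{\underline j}/d_j}\;C(\underline j,\underline l,\underline m)\,C(\underline j,\underline l',\underline m)\;(\chi^{\mathbb C}_{\underline j})^j_{\underline l,\underline l'} .$$
Here $\underline m\in(\frac12\mathbb Z)^N/\pm$, and $C(\underline j,\underline l,\underline m)$ is the product of Clebsch–Gordan coefficients defined there. Every normalizable solution of the linear system of [FJRS] thus has a unique expansion $\sum z_{\underline m}\Phi_{\underline m}/\|\Phi_{\underline m}\|$ with $z\in\ell^2$, and every such $z$ occurs. (In that system, the coefficient $2/\sqrt3$ must carry the minus sign that it has in their Lemma 4.9.)

Theorem 1 rests on the following result. Write $\mathcal O$ for the sheaf of holomorphic functions.

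**Theorem 3 (approximation in ideals).** *Let $K$ be compact and connected, and let $\mathcal I\subset\mathbb C[K_{\mathbb C}]$ be any ideal. There are a norm $\psi$ on $\mathfrak a$, with $|\cdot|\le\psi\le\sqrt2\,|\cdot|$, and constants $s,C,c>0$ with the following property. Let $\Pi_n$ project onto the types with $\psi(\lambda)\le n$. If $f\in\mathcal F(K)$ is a section of $\mathcal I\mathcal O$, then for every $n\geq1$ there is $F_n\in\mathcal I$ such that*
$$\Pi_{n+s}F_n=F_n,\qquad\|F_n-\Pi_nf\|\le Ce^{-cn}\|f\| .$$

In the Fock space on $\mathbb C^d$, density for principal ideals is due to Newman and Shapiro [NS]. Related results for general ideals occur in recent work on the Arveson–Douglas conjecture [BD, §4], [DFT, §6]. In that space, multiplication by a polynomial costs a power of the degree. On $K_{\mathbb C}$ it costs an exponential of the highest weight, so we need a division theorem that keeps track of the exact exponent.

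Constants may depend on the group, $N$, $\hbar$ and the ideal. We do not compute them. For spin and exceptional groups, Theorems 1 and 3 are unconditional, whereas Theorem 2 assumes (C).

## 2. Division with sharp growth

Put $X=K_{\mathbb C}$ and $\mathcal A=\mathbb C[X]$. Write $x=ke^{Y(x)}k'$ with $k,k'\in K$ and $Y(x)\in\mathfrak a^+$. Functions on $\mathfrak a^+$ are regarded as functions on $X$ through $Y$. For $p\in\mathcal A$ set
$$h_p(Y)=\max\{\langle\lambda,Y\rangle:p_\lambda\ne0\},\qquad h_0=-\infty .$$
Since $\log\|\pi_\lambda(x)\|=\langle\lambda,Y(x)\rangle$, we have $|p|\le Ce^{h_p}$.

**Proposition 4.** *Every ideal $\mathcal I\subset\mathcal A$ has nonzero generators $p_1,\dots,p_l$ with the following property. For each $\varepsilon>0$, every section $f\in\mathcal F(K)$ of $\mathcal I\mathcal O$ can be written as $f=\sum p_ig_i$, with $g_i$ holomorphic and*
$$|g_i|\le C_\varepsilon\|f\|\exp\Big(\frac{|Y|^2}{2\hbar}-\langle\rho,Y\rangle-h_{p_i}(Y)+\varepsilon|Y|\Big).\tag{2}$$

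It matters that the generators do not depend on $\varepsilon$. The proof follows Hörmander's scheme of cohomology with bounds [Hö, §7.6]. The additional ingredient is a local division estimate that is uniform at infinity.

### 2.1 Geometry

Define a $K\times K$-invariant Hermitian metric $\gamma$ on $X$ by
$$|\xi|_x^2=\min\{|a|^2+|b|^2:\ \xi=ax+xb,\ a,b\in\mathfrak k_{\mathbb C}\}.$$
Balls $B(x,r)$ and the volume $dV$ refer to $\gamma$. Each function $\log\|\pi_\lambda(x)\|$ is Lipschitz, so $Y$ is Lipschitz.

At $x=e^Y$, the root directions and $x\mathfrak t_{\mathbb C}$ are mutually orthogonal. For a unit root vector $Z_\alpha$ and $H\in\mathfrak t_{\mathbb C}$,
$$|xZ_\alpha|_x^2=(1+e^{-2\alpha(Y)})^{-1},\qquad|xH|_x^2=|H|^2/2.\tag{3}$$
Hence $dV$ is comparable to $e^{-4\langle\rho,Y\rangle}$ times Haar measure. Haar measure has radial density $\prod_{\alpha>0}\sinh^2\alpha(Y)$. Therefore $\int e^{-\varepsilon|Y|}dV<\infty$ for every $\varepsilon>0$.

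The function $|Y|^2$ is smooth, and
$$\omega:=i\partial\bar\partial|Y|^2\ge c\gamma.\tag{4}$$
Indeed, invariance under conjugation by $T$ makes the same decomposition orthogonal for $\omega$. The bound on $x\mathfrak t_{\mathbb C}$ is immediate. Along $e^Y\exp(zZ_\alpha)$, a computation in the root $\mathrm{SL}_2$ shows that $y=\alpha(Y)/2$ changes to $y'$, where
$$\cosh2y'=\cosh2y+c_\alpha e^{2y}|z|^2,\qquad c_\alpha>0.$$
The ratio of $\omega$ to $\gamma$ in this direction is thus a positive constant times $\alpha(Y)\coth\alpha(Y)\ge1$. Continuity covers the walls.

Let $N^\pm$ be the maximal unipotent subgroups. Exponential coordinates on $N^\pm$ and a basis of $\Lambda$ identify $\Omega=N^-\times T_{\mathbb C}\times N^+$ with an open subset of $\mathbb C^D$. For a pair $(k_a,k_a')\in K\times K$ and $Y\in\mathfrak a^+$, define the open embedding
$$\theta_{a,Y}:\Omega\to X,\qquad(u,t,u')\mapsto k_a\,u\,te^Y u'\,k'_a .$$

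On each compact subset of $\Omega$, the metrics $\theta_{a,Y}^*\gamma$ are uniformly equivalent to the Euclidean metric. At $(1,1,1)$ this follows from (3), because $e^YZ_\alpha$ and $Z_{-\alpha}e^Y$ have squared length in $[\frac12,1]$ for $\alpha>0$. At other points it follows because left and right translations by elements of a compact set are uniformly bi-Lipschitz.

In particular, the image of a fixed compact neighbourhood $B_0$ of $(1,1,1)$ contains a ball of fixed radius about $k_ae^Yk_a'$. Choose a sufficiently fine finite net of pairs $(k_a,k_a')$. Then every $x\in X$ has the form
$$x=\theta_{a,Y(x)}(b),\qquad b\in B_0.\tag{5}$$
These charts give uniform volume bounds and mean value inequalities on small balls.

### 2.2 Uniform local division

Let $\mathcal P=\mathbb C[z_1,\dots,z_D]$. A *scaling* is a map of the form
$$(\sigma u)_j(z)=w_j\,u_j(s_1z_1,\dots,s_Dz_D),\qquad w_j,s_i>0,$$
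acting on vectors $u=(u_1,\dots,u_q)$. Let $[u]$ denote the largest absolute value of a coefficient of a vector of Laurent polynomials.

**Lemma 5.** *Every submodule $\mathcal M\subset\mathcal P^q$ has a finite subset $\mathcal Q$ of nonzero elements with the following property. Given a compact $B_0\subset\mathbb C^D$ and $r>0$, there are $r',C>0$ such that, for every scaling $\sigma$ and every $b\in B_0$, each bounded section $u$ of $(\sigma\mathcal M)\mathcal O$ on $\{|z-b|<r\}$ can be written as*
$$u=\sum_{p\in\mathcal Q}g_p\,\frac{\sigma p}{[\sigma p]}\quad\text{on }\{|z-b|<r'\},\qquad\sup|g_p|\le C\sup|u|,$$
*with holomorphic $g_p$.*

*Proof.* Let $\mathcal M_{\le n}$ consist of the elements of degree at most $n$. After homogenization, these spaces form a graded submodule of $\mathcal P[z_0]^q$.

There is $d$ such that every graded submodule with the same Hilbert function is generated in degrees at most $d$. By passing to initial modules, it suffices to see that there are only finitely many monomial submodules with this Hilbert function. They form a compact set under degreewise convergence, and each is isolated because it is finitely generated.

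Let $\mathcal Q$ contain one representative, up to scalars, of each nonzero vector of $\mathcal M_{\le d}$ with minimal monomial support. This set is finite.

Suppose that the assertion fails. Choose counterexamples $(\sigma_m,b_m,u_m)$ for $r'=1/m$ and $C=m$. After passing to a subsequence, $b_m\to b$, and for every $n$ the spaces $\sigma_m\mathcal M_{\le n}$ converge in the Grassmannian to a space $L_n$. The homogenized $L_n$ form a graded submodule with the same Hilbert function. Hence $L_{n+d}=\mathcal P_{\le n}L_d$.

Take the reduced echelon basis of $\sigma_m\mathcal M_{\le d}$ associated with a Plücker coordinate of largest modulus. By Cramer's rule its entries have modulus at most $1$. Its vectors have minimal support, so they are unimodular multiples of vectors $\sigma_mp/[\sigma_mp]$ with $p\in\mathcal Q$. Let $A_m$ be the polynomial matrix with these $l$ columns. After passing to a further subsequence, $A_m\to A$, and the columns of $A$ form a basis of $L_d$.

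On $\mathcal P^l_{\le n}$, both $A_m$ and $A$ have rank $\dim\mathcal M_{\le n+d}$, so their kernels converge. Let $R$ be a matrix whose $l'$ columns generate the syzygies of $A$. It follows that there are polynomial matrices $R_m\to R$ of bounded degree with $A_mR_m=0$.

By flatness of $\mathcal O$ over $\mathcal P$, the matrices $A$ and $R$ begin a finite free resolution of a coherent analytic sheaf. Douady's theorem on privileged neighbourhoods [Do, §7] gives arbitrarily small compact polycylinder neighbourhoods $\Delta$ of $b$ with the following property. If $\mathcal B$ is the Banach algebra of functions continuous on $\Delta$ and holomorphic inside, then
$$\mathcal B^{l'}\xrightarrow{R}\mathcal B^l\xrightarrow{A}\mathcal B^q$$
is exact and $A$ has closed range. Take $\Delta\subset\{|z-b|<r/2\}$.

By the open mapping theorem, for each $g\in\mathcal B^l$ there is $y$ with $\|g-Ry\|\le C\|Ag\|$ and $\|y\|\le C\|g\|$. Hence
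$$\operatorname{dist}(g,\ker A_m)\le\|g-R_my\|\le C\|A_mg\|+o(1)\|g\|.$$
Taking the infimum over the coset $g+\ker A_m$ gives $\operatorname{dist}(g,\ker A_m)\le2C\|A_mg\|$ for large $m$.

By Cartan's Theorem B, $u_m=A_mg$ for some $g\in\mathcal B^l$. We can therefore choose $g$ with $\|g\|\le3C\sup|u_m|$. For large $m$ this contradicts the choice of the counterexamples. ∎

A *weight* is a tuple $h=(h_1,\dots,h_q)$ of Lipschitz functions on $\mathfrak a^+$. Put $|u|_h=\max_j|u_j|e^{h_j}$. Given nonzero vectors $p_i=(p_{ij})_j\in\mathcal A^q$, define a new weight $h'$ by $h_i'=\max_j(h_j+h_{p_{ij}})$. Then
$$\Big|\sum g_ip_i\Big|_h\le C|g|_{h'}.\tag{6}$$

**Lemma 6.** *Every submodule $\mathcal M\subset\mathcal A^q$ has nonzero generators $p_1,\dots,p_l$ with the following property. For every weight $h$ and every small $r>0$, there are $r',C>0$ such that, for all $x\in X$, each bounded section $u$ of $\mathcal M\mathcal O$ on $B(x,r)$ equals $\sum g_ip_i$ on $B(x,r')$, with $\sup|g|_{h'}\le C\sup|u|_h$.*

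*Proof.* Fix one of the finitely many indices $a$, and write $\tilde p=p\circ\theta_{a,0}$. The image of $\theta_{a,0}$ is the nonvanishing set of a translated highest weight matrix coefficient of regular type. This coefficient pulls back to a monomial in $t$. Hence every element of the localization of $\mathcal M$ to this chart has the form $t^\nu\tilde p$, with $p\in\mathcal M$ and $\nu\in\Lambda$.

Apply Lemma 5 to the intersection of this localization with $\mathcal P^q$. Include among the generators the elements $p$ that correspond to the members of $\mathcal Q$, for every $a$.

Given $x$, use the chart (5). Let $\sigma$ scale $t$ by $e^{Y(x)}$ and the $j$-th component by $e^{h_j(Y(x))}$. Weights vary by a bounded amount on small balls, and the monomials $t^{\pm\nu}$ are bounded near $B_0$. Lemma 5 therefore gives the assertion, provided that
$$[\sigma\tilde p_i]\ge c\,e^{h_i'(Y(x))}.$$

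To check this, let $p\in\mathcal A$ be nonzero. The maximum defining $h_p(Y)$ is attained at a type $\lambda$ of $p$ that is maximal in the dominance order. No other type of $p$ has $\lambda$ as a weight. Write $p_\lambda=\operatorname{tr}(A\pi_\lambda)$ with $A\neq0$. The coefficient of $t^\lambda$ in $\tilde p$ is
$$\operatorname{tr}\big(A\,\pi_\lambda(k_au)\,Q\,\pi_\lambda(u'k_a')\big),$$
where $Q$ projects onto the highest weight line. This polynomial in $(u,u')$ is nonzero, because the operators $\pi_\lambda(u)Q\pi_\lambda(u')$ span $\operatorname{End}V_\lambda$. Scaling $t$ multiplies it by $e^{\langle\lambda,Y\rangle}$, which proves the required bound. ∎

### 2.3 Proof of Proposition 4

**The $\bar\partial$ estimate.** Put $dm=e^{-|Y|^2/\hbar}dV$, and measure forms with $\omega$. Let $\ell$ be Lipschitz on $\mathfrak a^+$. On any Stein open set $U\subset X$, a $\bar\partial$-closed $(0,q)$-form $v$ with $q\ge1$ has a primitive $u$ with
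$$\int_U|u|^2e^{2\ell}dm\le C_\ell\int_U|v|^2e^{2\ell}dm,\tag{7}$$
whenever the right side is finite.

To see this, extend $4\langle\rho,Y\rangle-2\ell$ to a $W$-invariant Lipschitz function on $\mathfrak a$, and mollify it radially at a large scale. This changes it by a bounded amount. The result $\tilde\ell$ has small Hessian, so $|Y|^2/2\hbar+\tilde\ell$ is convex.

A convex $W$-invariant function of $Y(x)$ is plurisubharmonic. Indeed, it is a supremum of functions $\langle\xi,Y(x)\rangle-\text{const}$ with $\xi$ dominant, and $\langle\xi,Y(x)\rangle$ is a limit of positive multiples of functions $\log\|\pi_\lambda(x)\|$.

Thus $e^{2\ell}dm$ is comparable to $e^{-\phi}$ times Haar measure, where $i\partial\bar\partial\phi\ge\omega/2\hbar$. Trivialize the canonical bundle by an invariant holomorphic volume form. Then (7) is the standard $L^2$ estimate for $(\dim X,q)$-forms on a Stein manifold with a Kähler metric [De, Chapter 5].

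**Covers.** For small $r$, choose a maximal $r$-separated set $\{x_i\}$. Choose coordinate balls $U_i$ with $B(x_i,2r)\subset U_i\subset B(x_i,Lr)$. Both $L$ and a bound $m_0$ on the multiplicity of this cover can be taken independent of $r$. For alternating Čech cochains set
$$\|c\|_h^2=\sum_s\int_{U_s}|c_s|_h^2\,dm,$$
where $U_s$ runs over the relevant intersections. Let $\delta$ be the coboundary operator.

*(i) A $\nu$-cocycle $c$ of finite norm with values in $\mathcal O^q$, $\nu\ge1$, equals $\delta b$ with $\|b\|_h\le C\|c\|_h$.*

We prove this by induction on $\nu$, allowing values in $\bar\partial$-closed forms of any degree. A partition of unity with bounded gradients gives $c=\delta b$. By (4), both $b$ and $\bar\partial b$ have controlled norm. If $\nu=1$, then $\bar\partial b$ is a global form, and we subtract from $b$ the primitive given by (7). If $\nu>1$, induction gives $\bar\partial b=\delta b'$ with $\bar\partial b'=0$. Solve $\bar\partial u=b'$ on each intersection by (7), and replace $b$ by $b-\delta u$.

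*(ii) Let $p_i$ be the generators of Lemma 6, and let $\varepsilon>0$. After a refinement independent of $c$, each cochain $c$ of finite norm with values in $\mathcal M\mathcal O$ equals $\sum g_ip_i$, where $\|g\|_{h'-\varepsilon|Y|}\le C\|c\|_h$.*

Choose $\eta\le r/4$ so small that $|Y|^2/\hbar$ oscillates by at most $\varepsilon(1+|Y|)$ on balls of radius $2\eta$. Take a much finer cover, and assign to each new centre an old centre within distance $r$. Consider a nonempty new intersection, and let $x$ be one of its centres. Then $B(x,2\eta)$ lies in the corresponding old intersection. Apply the mean value inequality and then Lemma 6 on $B(x,\eta)$. If the new cover is fine enough, the resulting ball contains the new intersection. Summation with bounded overlap proves (ii).

*(iii) For all $\mathcal M$, $h$, $\varepsilon>0$ and $\nu\ge1$, a $\nu$-cocycle $c$ of finite norm with values in $\mathcal M\mathcal O$ becomes $\delta b$ after refinement. Here $b$ has values in $\mathcal M\mathcal O$ and $\|b\|_{h-\varepsilon|Y|}\le C\|c\|_h$.*

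We use descending induction on $\nu$. For $\nu\ge m_0$ all cochains vanish. Otherwise write $c=\sum g_ip_i$ by (ii). Let $\mathcal N\subset\mathcal A^l$ be the syzygy module of the $p_i$. By flatness, $\delta g$ is a $(\nu+1)$-cocycle with values in $\mathcal N\mathcal O$. By induction, after refinement $\delta g=\delta b'$, with $b'$ valued in $\mathcal N\mathcal O$. By (i), $g-b'=\delta e$. Then $b=\sum e_ip_i$ satisfies $\delta b=c$. The bound follows from (6), using $\varepsilon/2$ at each of the two steps that lose weight.

**Conclusion.** We have $|f_\lambda|\le d_\lambda e^{\langle\lambda,Y\rangle}\|f_\lambda\|_{L^2(K)}$. Cauchy–Schwarz and completion of the square give
$$|f|\le C\|f\|(1+|Y|)^C\exp\big(|Y|^2/2\hbar-\langle\rho,Y\rangle\big).$$
So $f$ is a $0$-cocycle with $\|f\|_h\le C_\varepsilon\|f\|$ for $h=\langle\rho,Y\rangle-\varepsilon|Y|$.

By (ii), $f=\sum g_ip_i$ for a $0$-cochain $g$. By (iii), $\delta g=\delta b$ for a cochain $b$ of syzygies. Then $g-b$ is a global solution, with controlled norm for the weight $h'-2\varepsilon|Y|$. The mean value inequality on small balls gives (2) with $4\varepsilon$ in place of $\varepsilon$. ∎

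## 3. Proof of Theorem 3

To remove the loss $e^{\varepsilon|Y|}$, we truncate along a surface that never separates two nearby types of nearly equal energy. The construction is modelled on those of Graf and Yafaev in many-body scattering [Gr, Ya].

**Lemma 7.** *For every finite $S\subset\mathfrak a$, there are $c_0>0$ and a norm $\psi$ with $|\cdot|\le\psi\le\sqrt2|\cdot|$ such that the following holds for all sufficiently large $|\xi|$:*
$$v\in S,\quad|\langle\xi,v\rangle|\le c_0|\xi|\quad\Longrightarrow\quad\psi(\xi+v)=\psi(\xi).$$

*Proof.* Let $U$ range over $\mathfrak a$ and all intersections of the spaces $v^\perp$, $v\in S$. Write $\xi_U$ for the orthogonal projection onto $U$. For a small $\eta\in(0,\frac12]$ define
$$\psi(\xi)^2=\max_U\,(1+\eta^{\dim U})|\xi_U|^2 .$$
Let $|\xi|=1$, let $U$ attain the maximum, and suppose that $v\in S$ is not orthogonal to $U$. Put $U'=U\cap v^\perp$ and $t=\eta^{\dim U'}$.

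Since $\psi(\xi)\ge1$, we have $|\xi-\xi_U|^2\le\eta t$ and $|\xi_U|^2\ge\frac12$. Comparing $U$ with $U'$ gives
$$\frac{\langle\xi_U,v\rangle^2}{|v_U|^2}=|\xi_U|^2-|\xi_{U'}|^2\ge\frac{t(1-\eta)}{1+t}|\xi_U|^2\ge\frac t8 .$$
Hence $|\langle\xi,v\rangle|\ge\sqrt t\,(|v_U|/\sqrt8-\sqrt\eta\,|v|)$. There are finitely many pairs $(U,v)$, so for small $\eta$ this is at least a constant $2c_0>0$.

Now suppose that $|\xi|$ is large and $|\langle\xi,v\rangle|\le c_0|\xi|$. Then every maximizing subspace for $\xi$ or for $\xi+v$ is orthogonal to $v$. The two maxima are therefore equal. ∎

Take the generators $p_i$ of Proposition 4. Let $S_i$ be the set of all weights of the representations that occur in $p_i$. Apply Lemma 7 to $S=\bigcup_i(S_i-S_i)$. Then apply Proposition 4 with $\varepsilon=c_0/8$. Assume $\|f\|=1$.

For holomorphic $g$, Schur orthogonality gives
$$\iint|g(ke^Yk')|^2dk\,dk'=\sum_\lambda\frac{\operatorname{tr}\pi_\lambda(e^{2Y})}{d_\lambda}\|g_\lambda\|^2_{L^2(K)} .$$
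Use $\operatorname{tr}\pi_\lambda(e^{2Y})\ge e^{2\langle\lambda,Y\rangle}$, and apply (2) at $Y=\hbar(\lambda+\rho)$. The elements $u_{i,\lambda}=p_i\,(g_i)_\lambda$ of $\mathcal I$ then satisfy
$$\|u_{i,\lambda}\|_{L^2(K)}\le C\exp\big(-\tfrac\hbar2E(\lambda)-\hbar h_{p_i}(\lambda+\rho)+2\varepsilon\hbar|\lambda|\big).$$
Their types have the form $\lambda+v$ with $v\in S_i$.

Choose $v_0=v_0(i,\lambda)\in S_i$ maximizing $\langle\lambda+\rho,v\rangle$. The maximum equals $h_{p_i}(\lambda+\rho)$. Since $E(\lambda+v)=E(\lambda)+2\langle\lambda+\rho,v\rangle+|v|^2$, we obtain, in the norm of $\mathcal F(K)$,
$$\|(u_{i,\lambda})_{\lambda+v}\|\le C\exp\big(-\hbar\langle\lambda+\rho,v_0-v\rangle+2\varepsilon\hbar|\lambda|\big).\tag{8}$$

Define the finite sum
$$F_n=\sum_{(i,\lambda):\ \psi(\lambda+v_0)\le n}u_{i,\lambda}\ \in\mathcal I .$$
Its types satisfy $\psi\le n+s$ for any $s\geq\max_S\psi$.

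Since $f=\sum u_{i,\lambda}$ in $L^2(K)$, the difference $F_n-\Pi_nf$ is a signed sum of the components $(u_{i,\lambda})_{\lambda+v}$ for which exactly one of $\psi(\lambda+v_0)$ and $\psi(\lambda+v)$ is at most $n$. For these components $|\lambda|\asymp n$, so their number is polynomial in $n$.

For large $n$, Lemma 7 gives $|\langle\lambda+v_0,v_0-v\rangle|>c_0|\lambda+v_0|$ for each of them. The number $\langle\lambda+\rho,v_0-v\rangle$ is nonnegative, so it is at least $c_0|\lambda|/2$. By (8), each component has norm at most $Ce^{-\hbar c_0|\lambda|/4}$. Summing proves the theorem for large $n$. For the remaining $n$, enlarge $C$. ∎

## 4. Proof of Theorem 1

We first show that
$$\mathcal V_\tau=\{f\in\mathcal H:f|_{L_\tau}=0\}.\tag{9}$$

Let $X=G_{\mathbb C}^N$. The fixed point set $X^S$ is the complexification of $Z_G(S)^N$. Its component $X_\tau$ through $x$ contains $L_\tau$ as a maximal totally real submanifold. So $f$ vanishes on $L_\tau$ if and only if it vanishes on $X_\tau$.

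The points with stabilizer exactly $S$ form an open subset of $X^S$. The group $N_G(S)/S$ acts freely on this Kähler manifold, with momentum map the restriction of $\mu$. The zero set $Z$ of this momentum map is smooth, and its quotient is the orbit type subset of $\mu^{-1}(0)/G$ of type $S$ (compare [SL]). The component $Z_0$ of $Z$ through $x$ lies in $X_\tau$ and maps onto $\tau$. Thus vanishing on $X_\tau$ implies vanishing on $\tau$.

Conversely, the normal space to $Z$ in $X^S$ is $i$ times the tangent space to the $N_G(S)$-orbit. Hence $G_{\mathbb C}\cdot Z_0$ contains a neighbourhood of $x$ in $X_\tau$. Elements of $\mathcal H$ are $G_{\mathbb C}$-invariant, so vanishing on $\tau$ implies vanishing on $X_\tau$. This proves (9).

**(a)** The set $G_{\mathbb C}\cdot X_\tau$ is constructible, so its closure is algebraic. Let $\mathcal I$ be its vanishing ideal. A holomorphic function vanishing on an affine algebraic set is a section of the sheaf generated by the vanishing ideal [Se, Proposition 4]. Thus Theorem 3 applies to every $f\in\mathcal V_\tau$.

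Averaging over $G$ preserves $\mathcal I$, commutes with $\Pi_n$, and does not increase norms. So we may take $F_n\in\mathcal V_\tau\cap\mathcal R$. Since $F_n\to f$, this proves (a).

**(b)** Restriction $\mathcal H\to L^2(L_\tau)$ is bounded, and by (9) its kernel is $\mathcal V_\tau$. Its adjoint is $u\mapsto\Phi_u$. The range of the adjoint is dense in $\mathcal V_\tau^\perp$.

**(c)** Put $P=1-P_\tau$. The approximants in (a) show that $\|(1-P)\Pi_mP\|\le Ce^{-cm}$. Together with the adjoint estimate, this gives
$$\|[P,\Pi_m]\|\le Ce^{-cm}.\tag{10}$$

Let $\mathcal H_{\le n}=\operatorname{span}\{e_I:|\lambda_I|\le n\}$, and let $R_n$ project onto $\mathcal V_\tau\cap\mathcal H_{\le2n}$. Put $m=\lceil\sqrt2n\rceil$. For large $n$ we have $m+s\le2n$, so the same approximants give $\|(1-R_n)\Pi_mP\|\le Ce^{-cm}$. By (10),
$$\|(P-R_n)\Pi_m\|=\|(1-R_n)P\Pi_m\|\le Ce^{-cn}.$$
The projector $\Pi_m$ is the identity on $\mathcal H_{\le n}$. By (9), the kernel of the Hermitian matrix in (c) is the range of $R_n$. Thus $P_\tau^{(n)}=1-R_n$ on $\mathcal H_{\le2n}$, and (c) follows.

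**(d)** Put $\Delta_1=\Pi_1$ and $\Delta_n=\Pi_n-\Pi_{n-1}$ for $n\ge2$. By (10), $\|\Delta_nP\Delta_m\|\le Ce^{-c\max(m,n)}$ for $m\ne n$. On the range of $\Delta_n$ we have $1+E(\lambda)\asymp n^2$. Hence both the block diagonal part of $P$ and the remainder are bounded in the graph norm of every positive power of the Casimir operator. ∎

## 5. Proof of Theorem 2

We bound the Gram matrix of the $\Phi_k$ above and below. The lower bound uses the method of limit operators [RRS]: at infinity, the Gram matrix converges to Gram matrices of the same kind for smaller groups. All the necessary estimates are proved below.

### 5.1 The Gram matrices

A *Levi subgroup* will mean the centralizer in $G$ of a subtorus of $T$. There are finitely many, and they are connected. Let $K$ be one of them. Using the representations and Casimir eigenvalues of $K$, define for $k\in\Lambda$
$$\vartheta_k(a)=\sum_\lambda d_\lambda e^{-\hbar E(\lambda)}\operatorname{tr}\big(Q_k^\lambda\pi_\lambda(a)\big)\in\mathcal F(K).$$
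Here $Q^\lambda_k$ projects onto the weight space of weight $k$. By Schur orthogonality, $\langle\vartheta_k,f\rangle$ is the $k$-th Fourier coefficient of $f|_T$. For the conjugation action of $g\in K$,
$$b_K(k,k';g):=\frac{\langle\vartheta_k,g\cdot\vartheta_{k'}\rangle}{\|\vartheta_k\|\|\vartheta_{k'}\|}=\sum_\lambda\frac{d_\lambda e^{-\hbar E(\lambda)}}{\|\vartheta_k\|\|\vartheta_{k'}\|}\,\|Q^\lambda_k\pi_\lambda(g)Q^\lambda_{k'}\|_{\rm HS}^2.\tag{11}$$
For Weyl group elements $u,u'$ of $K$, represented in the normalizer of $T$,
$$b_K(uk,u'k';g)=b_K(k,k';u^{-1}gu').\tag{12}$$

Now let $K_1,\dots,K_N$ be Levi subgroups. Put $M=\bigcap K_i$, with Weyl group $W_M$ and positive roots $\Sigma_M^+$. For $k,k'\in\Lambda^N$ define
$$\Gamma(k,k')=\int_M\prod_ib_{K_i}(k_i,k_i';g)\,dg,\qquad v(k)=\prod_{\alpha\in\Sigma_M^+}\Big(1+\sum_i|\langle k_i,\alpha\rangle|\Big)^{-1}.$$
Let $\Psi_k$ be $v(k)^{-1/2}$ times the $M$-average of $\bigotimes_i\vartheta_{k_i}/\|\vartheta_{k_i}\|$. It depends only on the $W_M$-orbit of $k$. The Gram matrix of these vectors is
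$$\widetilde\Gamma(k,k')=\Gamma(k,k')\big/\sqrt{v(k)v(k')}.$$

**Proposition 8.** *Assume (C). For every tuple of Levi subgroups, $\widetilde\Gamma$ is bounded and bounded below on $\ell^2(\Lambda^N/W_M)$.*

### 5.2 Estimates and the upper bound

Let $\varpi_j$ be the fundamental weights of the semisimple part of $K$. Let $\pi_j$ be the corresponding representations of its simply connected cover, with unit highest weight vectors $y_j$. Write $g\xi$ for the adjoint action.

The function $s_j(g)=|\langle y_j,\pi_j(g)y_j\rangle|$ is well defined on $K$, and
$$1-s_j(g)\asymp|g\varpi_j-\varpi_j|^2.\tag{13}$$
Indeed, the adjoint orbit of $\varpi_j$ and the orbit of the highest weight line are smooth embeddings of the same compact flag manifold. Both sides of (13) are comparable to the squared distance on it.

For dominant $k$, with $n_j=\langle k,\alpha_j^\vee\rangle$, put
$$D_k(g)=\sum_jn_j|g\varpi_j-\varpi_j|^2,\qquad q_k(g)=\prod_js_j(g)^{2n_j}.$$
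For arbitrary $k$, define these functions using a chamber that contains $k$. For $k\in\Lambda^N$, put $D_k=\sum_iD_{k_i}$ and $q_k=\prod_iq_{k_i}$, where the $i$-th term refers to $K_i$.

**Lemma 9.** *For dominant $k\in\Lambda$, we have $\|\vartheta_k\|^2\asymp d_ke^{-\hbar E(k)}$. For dominant $k,k'$, the term of (11) with $\lambda=k+\beta=k'+\beta'$ is at most*
$$C\exp\big(-\hbar\langle k,\beta\rangle-\hbar\langle k',\beta'\rangle-c|\beta|^2-c|\beta'|^2-cD_k(g)\big).\tag{14}$$
*Consequently $b_K(k,k';g)\le C\exp(-c|k-k'|^2-cD_k(g))$.*

*Proof.* The term vanishes unless $\beta$ and $\beta'$ are sums of positive roots. In that case
$$E(\lambda)-E(k)\ge2\langle k,\beta\rangle+|\beta|^2,\qquad\langle k,\beta\rangle\ge0.$$
By Weyl's dimension formula, $d_\lambda/d_k$ is bounded by a polynomial in $|\beta|$. So is the rank of $Q^\lambda_k$, by the Poincaré–Birkhoff–Witt theorem. Since the term $\lambda=k$ of $\|\vartheta_k\|^2$ equals $d_ke^{-\hbar E(k)}$, this proves the first assertion.

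Up to a central character, $V_\lambda$ embeds in $\bigotimes_jV_{\varpi_j}^{\otimes m_j}$, where $m_j=\langle\lambda,\alpha_j^\vee\rangle$. Put $J_j=\frac12(1+|y_j\rangle\langle y_j|)$ and $J=\bigotimes_jJ_j^{\otimes m_j}$. A tensor product of weight vectors of total weight $\lambda-\beta$ has at most $\operatorname{ht}\beta$ factors that are not highest weight vectors. So $J^{-1}$ has norm at most $2^{\operatorname{ht}\beta}$ on that weight space.

Expanding a product of two operators of the form $\frac12(1+\text{rank one projector})$ gives $\|J_j\pi_j(g)J_j\|\le(1+s_j(g))/2$. Therefore, by (13) and $m_j\ge n_j-C|\beta|$,
$$\|Q^\lambda_k\pi_\lambda(g)Q_{k'}^\lambda\|\le2^{\operatorname{ht}\beta+\operatorname{ht}\beta'}\prod_j\Big(\frac{1+s_j(g)}2\Big)^{m_j}\le e^{C|\beta|+C|\beta'|-cD_k(g)}.$$
Combining these bounds gives (14). Summing over $\beta$ gives the last assertion. ∎

**Lemma 10.** *For each fixed $a>0$ and all $k\in\Lambda^N$,*
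$$\int_Me^{-aD_k}\,dg\asymp v(k)\asymp\int_Mq_k\,dg.$$

*Proof.* Fix $\xi_1,\dots,\xi_l\in\mathfrak a$. Let $n_1\ge\dots\ge n_l\ge0$ be real numbers, and put $\epsilon_j=\min(1,n_j^{-1/2})$. Let $M_j$ be the joint stabilizer of $\xi_1,\dots,\xi_j$ in $M_0=M$. For each fixed $R>0$,
$$\operatorname{vol}\{g\in M:|g\xi_j-\xi_j|\le R\epsilon_j\text{ for all }j\}\asymp\prod_j\epsilon_j^{\dim M_{j-1}-\dim M_j}.$$

We prove this by induction on $l$. Write $g=\sigma(y)g_1$, with $y\in M/M_1$ and $g_1\in M_1$. Here $\sigma$ is a measurable section with $\operatorname{dist}(\sigma(y),1)\le C|y\xi_1-\xi_1|$. The first condition confines $y$ to a set of measure comparable to $\epsilon_1^{\dim M-\dim M_1}$. Replacing $g$ by $g_1$ changes each of the other distances by at most $C|y\xi_1-\xi_1|$. As $\epsilon_1\le\epsilon_j$, the upper bound follows by enlarging $R$. The lower bound follows by halving $R$ and confining $y$ to a ball smaller by a constant factor.

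Each positive root of $M$ contributes two dimensions at the first index $j$ with $\langle\xi_j,\alpha\rangle\ne0$. Hence
$$\operatorname{vol}\Big\{\sum_j n_j|g\xi_j-\xi_j|^2\le1\Big\}\asymp\prod_{\alpha\in\Sigma_M^+}\Big(1+\sum_jn_j|\langle\xi_j,\alpha\rangle|\Big)^{-1}.$$

Apply this to $D_k$. Only finitely many lists $(\xi_j)$ occur. The right side equals $v(k)$, because a root has constant sign on a chamber. Replacing $n_j$ by $n_j/t$ shows that $\operatorname{vol}\{D_k\le t\}$ is comparable to $v(k)$ for fixed $t>0$, and is at most $Ct^{|\Sigma_M^+|}v(k)$ for $t\ge1$. This proves the first comparison.

By (13), $q_k\le e^{-cD_k}$. Since the $n_j$ in $D_k$ are integers, (13) also gives $q_k\ge c$ on $\{D_k\le t\}$ for a small fixed $t$. This proves the second comparison. ∎

Let $d(k,k')=\min_{u\in W_M}|k-uk'|$ be the quotient metric.

**Lemma 11.** *We have $0\le\widetilde\Gamma(k,k')\le Ce^{-c\,d(k,k')}$. In particular, $\widetilde\Gamma$ is bounded.*

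*Proof.* Write $k_i=u_ik_i^+$ and $k_i'=u_i'k_i'^+$, relative to $K_i$. Put $k''_i=u_i'k_i^+$. By (12) and Lemma 9,
$$\Gamma(k,k')\le Ce^{-c|k''-k'|^2}\int_Me^{-c\mathcal D(g)}dg,\qquad\mathcal D(g)=\sum_jn_j|g\xi_j'-\xi_j|^2.$$
Here $j$ runs over the fundamental weights of all $N$ factors, and the $n_j$ are the coefficients of the $k_i^+$. The vectors $\xi_j$ and $\xi'_j$ are the images of the fundamental weights under the corresponding $u_i$ and $u_i'$.

Let $g_0$ minimize $\mathcal D$ on $M$. Then $D_{k''}(g_0^{-1}g)\le4\mathcal D(g)$. By Lemma 10, the integral is at most $Cv(k'')e^{-c\mathcal D(g_0)/2}$.

We claim that $\mathcal D(g_0)\ge c\,d(k,k'')$. Order the $n_j$ decreasingly. Take the longest initial segment of indices on which some $u\in W_M$ maps every $\xi_j'$ to $\xi_j$. If this segment contains all indices, then $uk''=k$. Otherwise let $j_0$ be the next index, so that $|uk''-k|\le Cn_{j_0}$.

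Two tuples in $\mathfrak a$ that are conjugate under $M$ are conjugate under $W_M$. Hence $\sum_{j\le j_0}|g\xi_j'-\xi_j|^2$ has a positive minimum on $M$. Only finitely many tuples occur, so $\mathcal D(g_0)\ge cn_{j_0}$. This proves the claim.

The ratio $v(k'')/v(k')$ is bounded by a polynomial in $|k''-k'|$. We conclude that $\Gamma(k,k')\le Cv(k')e^{-c\,d(k,k')}$. Take the geometric mean with the symmetric estimate. Boundedness follows from Schur's test. ∎

### 5.3 Limits at infinity

Consider a sequence $\kappa=\kappa^{(m)}\in\Lambda^N$ of the following form. For a fixed choice of chamber in each $K_i$ and fixed index sets $J_i$,
$$\kappa_i=\sum_{j\in J_i}n_{ij}^{(m)}\varpi_{ij},\qquad n_{ij}^{(m)}\to\infty .\tag{15}$$
Let $K'_i\subset K_i$ be the joint stabilizer of the $\varpi_{ij}$ with $j\in J_i$. Write $M'$, $\Gamma'$ and $v'$ for the objects associated with $(K_i')$. Put $Z_m=\int_Mq_\kappa\,dg$.

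**Lemma 12.** *For fixed $p,p'\in\Lambda^N$,*
$$Z_m^{-1}\,\Gamma(\kappa+p,\kappa+p')\longrightarrow\Gamma'(p,p').$$
*For $m$ large depending on $p$, we also have $v(\kappa+p)\asymp Z_mv'(p)$. The constants in this comparison are independent of $p$ and of the sequence.*

*Proof.* Roots of $M'$ are orthogonal to every $\kappa_i$. For any other root $\alpha$ of $M$, we have $\sum_i|\langle\kappa_i,\alpha\rangle|\to\infty$. Thus $v(\kappa+p)/v(\kappa)\to v'(p)$, and Lemma 10 gives the second assertion.

For the first assertion, begin with one factor and omit the index $i$. We show that, for large $m$,
$$b_K(\kappa+p,\kappa+p';g)\le C_pe^{-cD_\kappa(g)},\tag{16}$$
and that, whenever $g_m\to g\in K'$,
$$b_K(\kappa+p,\kappa+p';g_m)-q_\kappa(g_m)\,b_{K'}(p,p';g)\longrightarrow0.\tag{17}$$

The functions $q_\kappa$ and $D_\kappa$ are bi-invariant under $K'$. By (12), we may therefore assume that $p$ and $p'$ are $K'$-dominant. Then $\kappa+p$ and $\kappa+p'$ are eventually $K$-dominant, and Lemma 9 gives (16).

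Write $\lambda=\kappa+\nu$ in (11). By (14), we may pass to the limit term by term. The terms tend to zero unless $\nu-p$ and $\nu-p'$ are sums of positive roots of $K'$. The weight $\kappa+\nu$ is eventually dominant exactly when $\nu$ is $K'$-dominant. For the surviving terms, with primes on $d$ and $E$ referring to $K'$,
$$\frac{d_{\kappa+\nu}}{d_{\kappa+p}}\to\frac{d'_\nu}{d'_p},\qquad E(\kappa+\nu)-E(\kappa+p)=E'(\nu)-E'(p).$$
The same holds with $p'$ in place of $p$.

Fix a member $\kappa_0$ of the sequence for which $\lambda_0=\kappa_0+\nu$ is dominant. Embed $V_\lambda$ in $V_{\kappa-\kappa_0}\otimes V_{\lambda_0}$. The two relevant weight spaces lie in the $K'$-module generated by the highest weight vector. That module is the highest weight line of $V_{\kappa-\kappa_0}$ tensored with the corresponding $K'$-submodule of $V_{\lambda_0}$. Consequently
$$\|Q^\lambda_{\kappa+p}\pi_\lambda(g_m)Q^\lambda_{\kappa+p'}\|^2_{\rm HS}=q_{\kappa-\kappa_0}(g_m)\,\|Q^{\lambda_0}_{\kappa_0+p}\pi_{\lambda_0}(g_m)Q^{\lambda_0}_{\kappa_0+p'}\|^2_{\rm HS}.$$
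The last factor converges to the corresponding quantity for the representation of $K'$ with highest weight $\nu$. Also $q_{\kappa_0}(g_m)\to1$. The same calculation with $g_m=1$ and $p=p'$ handles the normalizing factors in (11). This proves (17).

Return to $N$ factors, and fix $t>0$. The set $\{D_\kappa\le t\}\subset M$ shrinks to $M'$, and has volume at most $C_tZ_m$. Let $\phi$ be a continuous extension to $M$ of the function $\prod_ib_{K_i'}(p_i,p_i';\cdot)$ on $M'$. By (17), the integrand defining $\Gamma(\kappa+p,\kappa+p')$ differs from $q_\kappa\phi$ by $o(1)$, uniformly on this set. By (16) and Lemma 10, the complement contributes at most $Ce^{-ct}Z_m$ to either integral.

Finally, the probability measures $Z_m^{-1}q_\kappa\,dg$ are $M'$-invariant and concentrate on $M'$. They therefore converge to its Haar measure. Let $m\to\infty$ and then $t\to\infty$. ∎

### 5.4 Injectivity

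**Lemma 13.** *Under (C), the operator $\widetilde\Gamma$ is injective.*

*Proof.* Fix $k\in\Lambda^N$. We first construct an $M$-invariant representative function $F$ on $\prod K_i$ whose restriction to $T^N$ is $\sum_{u\in W_M}t^{uk}$.

Choose $\sigma\in\Lambda$ whose stabilizer in $W$ is $W_M$. It is a character of $M$. Put $\hat k=k+(n\sigma,0,\dots,0)$, with $n$ large. By (C), the function $\sum_{u\in W}t^{u\hat k}$ extends to an element of $\mathcal R$. Restrict this element to $M^N$. Take its component that transforms by $\hat k_1$ when the first variable is translated by the connected centre of $M$.

On $T^N$, all terms with $u\in W_M$ survive. Any surviving term satisfies $\langle u\hat k_1,\sigma\rangle=\langle\hat k_1,\sigma\rangle$, which for large $n$ forces $u\sigma=\sigma$. Now multiply by the character $-n\sigma$ in the first variable. Extend the result from the closed subgroup $M^N$ to a representative function on $\prod K_i$, and average over $M$. This gives $F$.

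If $\widetilde\Gamma z=0$, then $\sum z_{k'}\Psi_{k'}=0$, where the series converges by Lemma 11. The number $\langle\Psi_{k'},F\rangle$ is a positive multiple of the $k'$-th Fourier coefficient of $F|_{T^N}$. Pairing with $F$ therefore gives $z_k=0$. ∎

### 5.5 Proof of Proposition 8

We prove the lower bound by induction on $\sum\dim K_i$. If every $K_i$ equals $T$, then $\widetilde\Gamma$ is the identity.

The matrix $\widetilde\Gamma$ is block diagonal with respect to the cosets of the product of the root lattices of the $K_i$. Translation by characters of the $K_i$ leaves it unchanged. Up to such translations there are finitely many cosets. So it suffices to treat one coset $\mathcal C$.

*Step 1. There is $c_1>0$ with the following property. For every $R$, and for all but finitely many $k\in\mathcal C/W_M$, each $z$ supported within distance $R$ of $k$ satisfies $\langle z,\widetilde\Gamma z\rangle\ge c_1\|z\|^2$.*

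Take any sequence $k^{(m)}\to\infty$ in $\mathcal C$. After passing to a subsequence, each $k_i^{(m)}$ stays in one chamber, and each of its fundamental weight coefficients is constant or tends to infinity. Then $\kappa=k^{(m)}-k^{(1)}$ has the form (15), with some $J_i$ nonempty. So the induction hypothesis applies to $(K_i')$.

After passing to a further subsequence, the ball of radius $R$ about $k^{(m)}$ has distinct representatives $\kappa+p$, with $p$ in a fixed finite set. These $p$ are inequivalent under $W_{M'}$, because $W_{M'}$ fixes $\kappa$. For large $m$, Lemma 12 and the induction hypothesis give
$$\sum_{p,p'}\bar y_p\,\Gamma(\kappa+p,\kappa+p')\,y_{p'}\ge cZ_m\sum_pv'(p)|y_p|^2\ge c_1\sum_pv(\kappa+p)|y_p|^2$$
for all vectors $y$. There are finitely many tuples of Levi subgroups, so $c_1$ is independent of $R$ and of the sequence. This proves Step 1.

*Step 2. Localization.* Let $\eta\ge0$ be smooth, supported in the unit ball of $\mathfrak a^N$, with $\int\eta^2=1$. Let $\eta_R$ be its $L^2$-normalized dilation by $R$. For $y\in\mathfrak a^N$ put
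$$\zeta_y(k)=\Big(\frac1{|W_M|}\sum_{u\in W_M}\eta_R(uk-y)^2\Big)^{1/2}.$$
Then $\int\zeta_y(k)^2dy=1$, and the triangle inequality gives
$$\int(\zeta_y(k)-\zeta_y(k'))^2dy\le CR^{-2}d(k,k')^2.$$
We have the localization identity
$$\langle z,\widetilde\Gamma z\rangle-\int\langle\zeta_yz,\widetilde\Gamma\zeta_yz\rangle\,dy=\frac12\sum_{k,k'}\bar z_kz_{k'}\widetilde\Gamma(k,k')\int(\zeta_y(k)-\zeta_y(k'))^2dy.$$
By Lemma 11 and Schur's test, the right side has modulus at most $CR^{-2}\|z\|^2$.

Fix $R$ large, and apply Step 1 with radius $2R$. We obtain $\langle z,\widetilde\Gamma z\rangle\ge\frac12c_1\|z\|^2$ for every $z$ supported outside a fixed finite subset of $\mathcal C/W_M$. Thus $0$ is not in the essential spectrum of this positive block. By Lemma 13, it is not an eigenvalue either. Hence the block is bounded below. ∎

### 5.6 Conclusion

Take $K_i=G$ for all $i$. The vector $\Phi_k$ is the $G$-average of $\bigotimes_i\vartheta_{k_i}$, because both represent the $k$-th Fourier coefficient of $f|_{T^N}$ on $\mathcal H$. So $\Phi_k$ is a positive multiple of $\Psi_k$.

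Proposition 8 shows that the normalized $\Phi_k$ form a Riesz sequence, and that $\Gamma(k,k)\asymp v(k)$. By Lemma 9, $\|\Phi_k\|^2\asymp w(k)$. By Theorem 1(b), the sequence is complete in $\mathcal H_T$. This proves (a).

By (a), the map $f\mapsto(\langle\Phi_k,f\rangle/\|\Phi_k\|)_k$ is an isomorphism from $\mathcal H_T$ onto $\ell^2(\Lambda^N/W)$. It vanishes on $\mathcal V_T$. Since $\langle\Phi_k,f\rangle=a_k$, this proves (b).

Finally, $\mathsf S$ vanishes on $\mathcal V_T$. By (a), it satisfies $A\le\mathsf S\le B$ on $\mathcal H_T$, for some $A>0$ and all large $B$. Hence
$$\big\|P_T-\big(1-(1-\mathsf S/B)^n\big)\big\|\le(1-A/B)^n,$$
which proves (c). ∎
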